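\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath}
\begin{document}

\title{How Much of the Nucleon Can Be a Compact Scalar Diquark?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gauge invariant upper bounds on scalar diquark clustering in the nucleon are derived. They hold for every light-front wave function in which three quarks carry the charge and isospin, whatever its orbital or gluon content. Quark distribution radii, on which earlier tests relied, are shown to allow a nucleon made entirely of a quark and a point-like diquark. The $N\to\Delta$ transition does not allow this. If $A(Q)$ is its helicity $1/2\to3/2$ form factor, the probability of a point-like isoscalar pair is at most $1-[\int_0^\infty A(Q)\,dQ/Q]^2$, and this bound is optimal. The measured form factor gives $0.34$, and published lattice form factors at $m_\pi\simeq300$ MeV give about $0.6$. Bounds for clusters of finite size are also obtained. A further optimal inequality, evaluated with measured inputs, requires the ratio of the mean square separations of isoscalar and isovector pairs to be at least $1.0$, where a point-like diquark gives $1/3$. In $\Lambda^0$, radiative widths require an rms transverse $u$-$d$ separation of at least $0.95(7)$ fm. The inequalities are exact in the stated class of states. Their numerical values weaken if part of the transition is assigned to a pion cloud.
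\end{abstract}

\maketitle

\section{INTRODUCTION}

The hyperfine interaction between constituent quarks is attractive in the spin-0, isospin-0 channel \cite{dgg}. This has long suggested that a $u$ and a $d$ quark in the nucleon bind into a small scalar diquark, and many models have been built on such an object \cite{anselmino,barabanov}. Leinweber \cite{leinweber} proposed a gauge invariant test of the idea. A scalar diquark cannot survive in $\Delta$, so the quark distributions should swell in passing from the nucleon to $\Delta$. Quenched lattice QCD gave $r_\Delta/r_p=0.97(7)$ and no swelling of the $u$-quark distribution, and he concluded that there is no substantial clustering. The argument was a comparison with particular models. It set no limit on the probability or the size of a cluster.

Later work has not closed this gap. Lattice density correlators show an attractive correlation in the scalar channel \cite{adl}, with a decay length near $0.6$ fm \cite{francis}, but they refer to a baryon containing a static quark. Faddeev calculations of the nucleon favor extended correlations within a chosen truncation \cite{barabanov,xu}. Carlson, Carone, Kwee and Lebed \cite{cckl} fitted the measured radii with families of nonrelativistic wave functions. They found that nucleons dominated by a small scalar diquark fit about as well as nucleons with little clustering, and they called for a relativistic treatment.

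In this paper, clustering is bounded without choosing a wave function. The main point is that the useful information lies in the {\it transition} between the nucleon and $\Delta$. The three-quark transition density has a largest possible integrated strength. A point-like isoscalar pair contributes nothing to it, and the measured strength is about $80\%$ of the maximum.

Several ingredients are known. That a spectator scalar diquark cannot take part in $N\to\Delta$ is a familiar selection rule \cite{barabanov}. Transverse transition densities were introduced by Carlson and Vanderhaeghen \cite{cv} (see also Ref.~\cite{kim}). Bounds on light-front overlaps by Cauchy's inequality are standard \cite{pobylitsa}, as is the connection between magnetic moments and transverse size \cite{bd}. Dipole sum rules resolved in isospin go back to Refs.~\cite{cr,gottfried,hayward}. Gerasimov \cite{gerasimov} has used them to estimate second moments of quark correlations, and the identity (\ref{sumrule}) below belongs to that family. What appears to be new is the bound on the cluster {\it probability}, its extension to finite size, and the optimal inequalities for pair separations, which assume no saturation of a sum rule by resonances.

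Section II A defines the cluster probability and shows that radii alone do not restrict it. Section II B expresses the transition in terms of the wave function. The bounds for the nucleon are derived in sections II C to II E, and section III treats $\Lambda^0$. Section IV examines the assumptions, and section V summarizes the results.

\section{COMPACT SCALAR DIQUARKS IN THE NUCLEON}

\subsection{Quark Distribution Radii}

States are taken on the null plane, and one hypothesis is made.

\medskip
\noindent (H) {\it Isospin is exact. Each baryon consists of three quarks and an isoscalar remainder, such as any number of gluons, to which the current does not couple. The quarks couple through $J^+=\sum_q e_q\bar q\gamma^+q$.}
\medskip

Let $b_k=b_{kx}+ib_{ky}=|b_k|e^{i\phi_k}$ be the transverse position of quark $k$ relative to the center of momentum. At $q^+=0$ the current has the standard representation \cite{soper}
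\begin{equation}
\frac{\langle B'|J^+(0)|B\rangle}{2P^+}=\langle B'|O[e^{i{\bf q}\cdot{\bf b}}]|B\rangle ,\qquad O[f]=\sum_{k=1}^3e_kf(b_k),
\end{equation}
with states on the right normalized to one. A radius $r$ defined by the slope of a helicity conserving form factor satisfies $\langle|b|^2\rangle=2r^2/3$.

A configuration $X$ lists the positions, momentum fractions $x_k$, helicities and colors of the quarks, and the state of the remainder. The flavor state of $uud$ is a vector in ${\bf C}^3$, whose $k$th component has the $d$ quark in slot $k$. Isospin $3/2$ is the direction $(1,1,1)$ and isospin $1/2$ is its orthogonal complement. Thus $\Delta^+$ has wave function $\Phi(X)(1,1,1)/\sqrt3$, and the proton has wave function $v(X)$ with $v_1+v_2+v_3=0$. Relative to the pair $(12)$,
\begin{equation}
v=\xi_0\,\frac{(1,-1,0)}{\sqrt2}+\xi_1\,\frac{(-1,-1,2)}{\sqrt6},
\label{xi}
\end{equation}
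where $\xi_I$ is the amplitude for the pair to have isospin $I$. The other pairs are treated in the same way.

A {\it cluster criterion} marks at most one pair in each configuration. Let $E$ project on the configurations with a marked pair, and on isospin zero for that pair. The cluster probability is
\begin{equation}
P=\langle p|E|p\rangle .
\end{equation}
When the nearest pair is marked if its separation is at most $a$, we write $P(a)$. This depends only on the transverse flavor densities and is gauge invariant. It counts isoscalar pairs of any spin and color, so an upper bound on it also bounds scalar diquarks. The measure on configurations is arbitrary. It may give weight to $b_i=b_j$, which includes point-like diquarks and gives meaning to $P(0)$.

{\it Any flavor radii with $0<r_d^2<2r_u^2$ are compatible with $P(0)=1$.} To see this, put a spin-0 isoscalar pair at distance $\sqrt{2/3}\,r_d$ from the origin. Put the third quark on the opposite side, at distance $\sqrt{2/3}\,(2r_u^2-r_d^2)^{1/2}$, and take the wave function uniform in the overall azimuth. The pair contains the $d$ quark and one of the two $u$ quarks, so the radii per unit charge are $r_d$ and $r_u$. The momentum fraction of the pair can be chosen to put the center of momentum at the origin. The Pauli form factors vanish because the third quark carries all the helicity, so these are also the charge radii.

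The ratio $r_d/r_u=3.99/4.28$ found at the lightest quark mass of Ref.~\cite{leinweber} is reproduced when the pair carries $53\%$ of the momentum. The state of $\Delta$ can be given any radius independently. Equal radii for the nucleon and $\Delta$ therefore test models, but do not by themselves limit clustering.

\subsection{The Transition to $\Delta$}

Write $f_k=f(b_k)$. On the $k$th flavor component, $O[f]$ equals $\frac23\sum_jf_j-f_k$. The isospin-$3/2$ component of $O[f]v$ is therefore
\begin{equation}
T_fv=-\frac1{\sqrt3}\sum_kf_kv_k=-(\alpha\xi_0+\beta\xi_1),
\label{T}
\end{equation}
with
\begin{equation}
\alpha=\frac{f_1-f_2}{\sqrt6},\qquad\beta=\frac{2f_3-f_1-f_2}{3\sqrt2}.
\label{ab}
\end{equation}
The transition matrix element is $\langle\Delta|O[f]|p\rangle=\int dX\,\Phi^*\,T_fv$. If $f_c$ is the mean of the $f_k$, then
\begin{equation}
|\alpha|^2+|\beta|^2=\frac13\sum_k|f_k-f_c|^2\le\frac13\sum_k|f_k|^2 .
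\label{norm}
\end{equation}
Equation (\ref{norm}) limits the total strength. Equation (\ref{ab}) shows that an isoscalar pair contributes only through the difference $f_1-f_2$.

From now on the proton has helicity $1/2$, and $\Delta$ has helicity $3/2$ unless stated otherwise. Only the term $e^{i\phi}$ in the Bessel expansion of $e^{i{\bf q}\cdot{\bf b}}$ connects these states. After an overall phase is removed, the form factor is
\begin{equation}
A(Q)=\langle\Delta|O[J_1(Q|b|)e^{i\phi}]|p\rangle=\int_0^\infty J_1(Qb)\,\rho(b)\,db .
\label{A}
\end{equation}
Here $\rho$ is the radial transition density. It is defined by $\langle\Delta|O[t(|b|)e^{i\phi}]|p\rangle=\int t\rho\,db$ for bounded $t$, and inversion gives $\rho(b)=b\int_0^\infty QJ_1(Qb)A(Q)\,dQ$. The integrals $\int_0^\Lambda J_1(Qb)\,dQ/Q$ are uniformly bounded and tend to one for $b>0$. Hence
\begin{equation}
W\equiv\int_0^\infty\frac{dQ}{Q}\,A(Q)=\int_0^\infty\rho\,db=\langle\Delta|O[e^{i\phi}]|p\rangle .
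\label{W}
\end{equation}

To connect $A$ with data, let $M$ be the nucleon mass, $M_\pm=M_\Delta\pm M$ and $Q_\pm^2=M_\pm^2+Q^2$. In terms of the covariant form factors of Jones and Scadron \cite{js}, with the isospin factor $\sqrt{2/3}$ extracted, the helicity amplitude is $A=(Q/\sqrt3)(G_1+M_-G_2/2)$ \cite{ab}. Their multipole form factors are related to these by
\begin{equation}
G_1=\frac{3M_+M_\Delta(G_M-G_E)}{2MQ_+^2},\qquad
G_2=\frac{3M_+[(M_+M_--Q^2)G_E+Q^2G_C]}{MQ_+^2Q_-^2}-\frac{G_1}{M_\Delta}.
\end{equation}
Substitution gives
\begin{equation}
A=\frac{\sqrt3\,Q}{4M}\frac{M_+^2}{Q_+^2}\left\{G_M-G_E+\frac{2M_-}{M_+Q_-^2}\left[(M_+M_--Q^2)G_E+Q^2G_C\right]\right\}.
\label{AJS}
\end{equation}

We also need the dipole elements $D_+=\langle\Delta,\frac32|O[b]|p\rangle$ and $D_-=\langle\Delta,-\frac12|O[b^*]|p\rangle$. The slope of (\ref{A}) at the origin is $D_+/2$, so
\begin{equation}
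|D_+|=\frac{\sqrt3}{2M}\,[G_M(0)+G_E(0)] .
\label{Dplus}
\end{equation}
For any transition from a spin-$1/2$ baryon $B$ to a heavier baryon $B'$ of spin $J$, current conservation gives $J^+/2P^+={\bf q}\cdot{\bf J}_\perp/(M_{B'}^2-M_B^2)$. As $Q\to0$ the transverse current on the right is the real photon amplitude. The two-body decay formula then reads
\begin{equation}
g\equiv|D_+|^2+|D_-|^2=\frac{(2J+1)\,\Gamma(B'\to B\gamma)}{2\alpha_{\rm em}k_\gamma^3},
\label{g}
\end{equation}
where $k_\gamma$ is the photon energy. For $\Delta$, the usual width formula \cite{pvy} makes this $g=[G_M(0)^2+3G_E(0)^2]/M^2$.

\subsection{The Cluster Probability}

The first result needs no information about $\Delta$ beyond the transition form factor.

{\it Suppose that $|f|\le1$, and that every marked pair has $|f_i-f_j|\le\delta<\sqrt3$. Then}
\begin{equation}
P\le K(\delta)\left(1-|\langle\Delta|O[f]|p\rangle|^2\right),\qquad
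K(\delta)=\frac{7-4c-2c^2}{(2c-1)^2},\quad c=\sqrt{1-\delta^2/4}.
\label{main}
\end{equation}
{\it In particular, since $K(0)=1$,}
\begin{equation}
P(0)\le1-\Big(\int_0^\infty|\rho|\,db\Big)^2\le1-\Big(\int_0^\infty\frac{dQ}{Q}A(Q)\Big)^2 .
\label{point}
\end{equation}

For the proof, consider one configuration. If no pair is marked, (\ref{norm}) gives $|T_fv|^2\le|v|^2$. If $(12)$ is marked, put $c'=(1-|f_1-f_2|^2/4)^{1/2}\ge c$. The parallelogram law gives $|f_1+f_2|\le2c'$, and so
\begin{equation}
|\alpha|^2=\tfrac23(1-c'^2),\qquad|\beta|^2\le\beta_0^2\equiv\tfrac29(1+c')^2<1 .
\end{equation}
Set $h=|\alpha|^2/(1-\beta_0^2)$. Cauchy's inequality gives
\begin{equation}
|T_fv|^2\le\left(\frac{|\alpha|^2}{h}+\beta_0^2\right)\left(h|\xi_0|^2+|\xi_1|^2\right)=|v|^2-(1-h)|\xi_0|^2 ,
\end{equation}
and the final inequality holds trivially when $\alpha=0$. Direct evaluation gives
\begin{equation}
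1-h=\frac{(2c'-1)^2}{7-4c'-2c'^2}\ge\frac1{K(\delta)},
\end{equation}
because the ratio increases with $c'$ on $(\frac12,1]$. Integration over configurations yields
\begin{equation}
|\langle\Delta|O[f]|p\rangle|^2\le\|T_fv\|^2\le1-P/K(\delta),
\label{integrated}
\end{equation}
which is (\ref{main}). A point-like pair has $\delta=0$ for every $f$. Choosing $f=e^{i\phi}\rho^*/|\rho|$ and using (\ref{W}) proves (\ref{point}).

{\it The first bound in (\ref{point}) is optimal even if $A(Q)$ is given at every $Q$.} We use the following construction, here and below. Fix three distinct momentum fractions, a color singlet, and the helicity state $(\uparrow\downarrow-\downarrow\uparrow)\uparrow/\sqrt2$. Place a neutral spinless spectator so that the center of momentum is at the origin. Specify the wave function on labeled triangles, with an overall rotation angle $\chi$ distributed uniformly, and extend it by antisymmetry. The six permuted copies have disjoint supports, so all matrix elements can be computed on the labeled triangles. The resulting states obey (H) and the Pauli principle and have definite isospin and helicity.

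Now take any $\rho$ with $0<N=\int|\rho|\,db\le1$. Give the proton weight $N^2$ on the equilateral triangles $b_k=re^{i(\chi+2\pi k/3)}$, with flavor vector $e^{-2\pi ik/3}/\sqrt3$ and radial amplitude $(N|\rho(r)|)^{1/2}$. Give it weight $1-N^2$ on configurations with a point-like isoscalar pair. Let $\Delta$ be supported on the equilateral triangles, with
\begin{equation}
\Phi=-e^{i\chi}\,\frac{\rho^*(r)}{(N|\rho(r)|)^{1/2}} .
\end{equation}
For $f=t(|b|)e^{i\phi}$, Eq.~(\ref{T}) multiplies the radial amplitude by $-t(r)e^{i\chi}$. The transition density is therefore exactly $\rho$, and $P(0)=1-N^2$. Taking $\rho\ge0$ shows that the second bound in (\ref{point}) is optimal given $W$.

Two choices of $f$ extend the bound to clusters of finite size. For $f=e^{i\phi}$ the matrix element is $W$. Pairs which subtend an angle of at most $\vartheta$ at the center of momentum then satisfy (\ref{main}) with $c=\cos(\vartheta/2)$.

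For a fixed separation $a$, take $f=b/\max(|b|,R)$. This is the nearest point of the unit disk to $b/R$, so we may take $\delta=a/R$. From $|J_1(x)|\le x/2$ we have $|\rho(b)|\le\frac12b^2\int Q^2|A|\,dQ$. Multiplying by $1-b/R$ and integrating up to $R$ gives
\begin{equation}
|\langle\Delta|O[f]|p\rangle|\ge|W|-\frac{R^3}{24}\int_0^\infty Q^2|A(Q)|\,dQ .
\label{ramp}
\end{equation}
Equations (\ref{main}) and (\ref{ramp}) bound $P(a)$ in terms of $A$ alone.

We now insert the data. The magnetic form factor in the Ash convention, $(M_+/Q_+)G_M$, is described up to $Q^2=10$ GeV$^2$ by $3(1+Q^2/0.71)^{-2}e^{-0.21Q^2}$, with $Q$ in GeV \cite{maid}. The measured quadrupole terms raise (\ref{AJS}) by a few percent in the region which dominates the integral, and we omit them. Then
\begin{equation}
W=\frac{3\sqrt3}{4M}\int_0^\infty F\,dQ,\qquad F=\frac{e^{-0.21Q^2}}{(1+Q^2/0.71)^2\,(1+Q^2/M_+^2)^{1/2}} .
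\end{equation}
At $Q=0,0.25,\dots,2$ GeV, $F$ takes the values $1$, $0.828$, $0.506$, $0.261$, $0.127$, $0.061$, $0.030$, $0.015$, $0.007$. It roughly halves at each further step. The trapezoidal rule gives $\int F\,dQ=0.585$ GeV, so that
\begin{equation}
W=0.81,\qquad P(0)\le0.34 .
\end{equation}
Likewise $\int Q^2A\,dQ=0.27$ GeV$^3$. The resulting bounds for finite clusters are listed in table \ref{tab}.

\subsection{Adding the $\Delta$ Radius}

The size of $\Delta$, which was the central observable of Ref.~\cite{leinweber}, becomes restrictive when it is combined with the transition moment. Let $r_\Delta$ be the radius of the helicity conserving form factor of $\Delta^+$ at helicity $3/2$, so that $\sum_k\langle|b_k|^2\rangle_\Delta=2r_\Delta^2$. Define
\begin{equation}
\zeta=\frac{|D_+|}{\sqrt{2/3}\,r_\Delta}=\frac{3\,[G_M(0)+G_E(0)]}{2\sqrt2\,Mr_\Delta}.
\end{equation}

{\it For $a\le2r_\Delta$,}
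\begin{equation}
\arcsin\sqrt{P(a)}\le\arccos\zeta+\arcsin\frac{a}{2r_\Delta}.
\label{size}
\end{equation}
{\it Equality is attainable whenever $a^2<2r_\Delta^2$ and the right side is at most $\pi/2$.}

To prove this, take $f=b$ and let $u=T_b^\dagger\Phi$, whose components in the basis (\ref{xi}) are $-\Phi(\alpha^*,\beta^*)$. Then $D_+=\langle u|p\rangle$. Equations (\ref{norm}) and (\ref{ab}) give $\|u\|^2\le2r_\Delta^2/3$ and $\|Eu\|^2\le a^2/6$. Write $\|Eu\|=\sqrt{2/3}\,r_\Delta\sin\gamma$ and $P=\sin^2\theta$, with both angles in $[0,\pi/2]$. Then $\sin\gamma\le a/2r_\Delta$. Applying Cauchy's inequality separately on the ranges of $E$ and $1-E$ gives
\begin{equation}
\zeta\le\sin\gamma\sin\theta+\cos\gamma\cos\theta=\cos(\theta-\gamma).
\end{equation}
Hence $\theta\le\arccos\zeta+\gamma$, which proves (\ref{size}).

For equality, place both baryons on an isosceles triangle with centroid at the origin, base $|b_1-b_2|=a$, and $\sum|b_k|^2=2r_\Delta^2$. The other sides have squared length $3r_\Delta^2-a^2/2>a^2$, so $(12)$ is the nearest pair. Take $\Phi=e^{i\chi}$, $|\xi_0|=\sin\theta$ and $|\xi_1|=\cos\theta$, with the two terms of (\ref{T}) in phase. Then $\zeta=\cos(\theta-\gamma)$ with $\sin\gamma=a/2r_\Delta$, as required.

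A sharp cutoff on the cluster size is not essential. For any criterion, let $a_{\rm rms}$ be the rms separation of the marked pair in the state $E|p\rangle$. Then $\|T_bEv\|^2=Pa_{\rm rms}^2/6$. Bounding the other part by $\|u\|\sqrt{1-P}$ gives
\begin{equation}
|D_+|\le a_{\rm rms}\sqrt{P/6}+r_\Delta\sqrt{2(1-P)/3}.
\label{rms}
\end{equation}

We use $G_M(0)=3.00$ and $G_E(0)=0.075$ \cite{maid,pdg}, for which $|D_+|=0.56$ fm. By (\ref{rms}), a nucleon with $P=1$ must have $a_{\rm rms}\ge1.37$ fm, whatever the size of $\Delta$.

The radius $r_\Delta$ has not been measured. Guided by the lattice ratio of charge radii \cite{leinweber}, we adopt $r_\Delta\le0.84$ fm. This is an additional assumption, since $r_\Delta^2$ also differs from the squared charge radius by a term of order $1/M_\Delta^2$. It gives $\zeta\ge0.816$ and the second group of entries in table \ref{tab}. A scalar diquark weight of $0.85$, typical of the small-diquark fits of Ref.~\cite{cckl}, then requires $a_{\rm rms}\ge0.78$ fm in any light-front wave function.

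\subsection{Pair Separations}

Clustering can also be measured without any criterion. Let $\Pi_I^{ij}$ project the pair $(ij)$ on isospin $I$. Since $v^\dagger\Pi_0^{ij}v=|v_i-v_j|^2/2$ and $\sum v_k=0$, one finds
\begin{equation}
{\rm Re}\,v_iv_j^*=\tfrac16\,v^\dagger(\Pi_1^{ij}-3\Pi_0^{ij})v,\qquad\sum_{i<j}v^\dagger\Pi_I^{ij}v=\tfrac32|v|^2 .
\label{pair}
\end{equation}
The mean square transverse separation of a pair of isospin $I$ is therefore
\begin{equation}
s_I=\frac23\sum_{i<j}\langle p|\,\Pi_I^{ij}\,|b_i-b_j|^2\,|p\rangle .
\end{equation}
A symmetric spatial wave function has $s_0/s_1=1$. A nucleon made of a quark and a point-like scalar diquark has $s_0/s_1=1/3$. The ratio does not vanish because each of the other two pairs is isoscalar with probability $1/4$.

{\it If $r_S$ is the radius of the isoscalar Dirac form factor $F_1^p+F_1^n$, then}
\begin{equation}
\frac{s_0}{s_1}\ge\frac{2r_S^2+3g}{6r_S^2-3g},\qquad s_0\ge\frac32\left(g+|D_+|^2\right).
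\label{ratio}
\end{equation}
{\it The first bound is optimal given $r_S$ and $D_\pm$. The second is optimal when $|D_+|\ge|D_-|$.}

Because $\sum v_k=0$,
\begin{equation}
\Big|\sum_kb_kv_k\Big|^2+\Big|\sum_kb_k^*v_k\Big|^2=-2\sum_{i<j}|b_i-b_j|^2\,{\rm Re}\,v_iv_j^* .
\end{equation}
With (\ref{T}) and (\ref{pair}) this becomes
\begin{equation}
3s_0-s_1=6\left(\|T_bv\|^2+\|T_{b^*}v\|^2\right)\ge6g .
\label{sumrule}
\end{equation}
If $b_c$ is the centroid of the three quarks, then $s_0+s_1=2\sum_k\langle|b_k-b_c|^2\rangle$. Equation (\ref{norm}) and the relation $\sum_k\langle|b_k|^2\rangle=2r_S^2$ now give
\begin{equation}
6|D_+|^2\le s_0+s_1\le4r_S^2 .
\label{sum}
\end{equation}
The ratio $s_0/s_1$ equals $(1+y)/(3-y)$, where $y=(3s_0-s_1)/(s_0+s_1)\ge3g/2r_S^2$. This proves the first bound. Adding (\ref{sumrule}) to the left inequality of (\ref{sum}) proves the second.

For optimality, put $\omega_k^\pm=e^{\pm2\pi ik/3}/\sqrt3$ and choose
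\begin{equation}
b_k=\sqrt2\,r_S\,e^{i\chi}(\omega_k^+\cos\theta+\omega_k^-\sin\theta),\qquad v_k=\omega_k^-\cos\eta+\omega_k^+\sin\eta .
\end{equation}
Take the two helicity states of $\Delta$ proportional to $T_bv$ and $T_{b^*}v$. Then (\ref{sumrule}) and the right inequality of (\ref{sum}) are equalities, and
\begin{equation}
|D_+|=\sqrt{2/3}\,r_S|\cos(\theta-\eta)|,\qquad|D_-|=\sqrt{2/3}\,r_S|\sin(\theta+\eta)| .
\end{equation}
These cover all the values allowed by (\ref{norm}), so the first bound is attained. At $\theta=\eta$ the second is attained too. Displacing the centroid then raises $r_S$ to any larger value without changing $s_I$ or $D_\pm$.

The measured charge radii and anomalous moments \cite{pdg} give $r_S^2=r_p^2+r_n^2-3(\kappa_p+\kappa_n)/2M^2=0.60$ fm$^2$. With $g=0.40$ fm$^2$,
\begin{equation}
s_0/s_1\ge1.0,\qquad\sqrt{s_0}\ge1.03\ {\rm fm}.
\end{equation}
If three quarks supply the whole transition moment, isoscalar pairs are on average no closer than isovector pairs, to the accuracy of the inputs.

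\section{THE LIGHT QUARK PAIR IN $\Lambda^0$}

In $\Lambda^0$ the $u$ and $d$ quarks are always isoscalar, and the argument is simpler. Only the isovector part $\frac12(\tau_1^3f_1+\tau_2^3f_2)$ of $O[f]$ leads to isospin one. It maps the flavor singlet to $\frac12(f_1-f_2)$ times the normalized triplet. For any orthonormal set of isospin-1 states $B$, Bessel's inequality gives
\begin{equation}
\sum_B|\langle B|O[f]|\Lambda\rangle|^2\le\tfrac14\langle\Lambda|\,|f(b_u)-f(b_d)|^2\,|\Lambda\rangle .
\label{lam}
\end{equation}
Adding the cases $f=b$ and $f=b^*$ and using (\ref{g}), we obtain
\begin{equation}
\langle|b_u-b_d|^2\rangle_\Lambda\ge\sum_B\frac{(2J_B+1)\,\Gamma(B\to\Lambda\gamma)}{\alpha_{\rm em}k_\gamma^3}.
\end{equation}
Here the sum runs over distinct baryons, and it becomes an equality for a complete set.

For $\Sigma^0$, $\Gamma=8.9(8)$ keV and $k_\gamma=74.5$ MeV \cite{pdg}, which contributes $0.23(2)$ fm$^2$. For $\Sigma^{*0}$, the CLAS branching ratio \cite{clas} corresponds to $\Gamma=445(80)$ keV at $k_\gamma=242$ MeV, which contributes $0.67(12)$ fm$^2$. Thus
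\begin{equation}
\langle|b_u-b_d|^2\rangle_\Lambda^{1/2}\ge0.95(7)\ {\rm fm}.
\end{equation}
This limits the separation within the pair. The one-body radii of $\Lambda^0$ and $\Sigma^{*0}$ compared in Ref.~\cite{leinweber} do not distinguish that separation from the motion of the pair as a whole.

Taking $f=e^{i\phi}$ in (\ref{lam}) also shows that the probability of a point-like pair is at most $1-W_\Lambda^2$, where $W_\Lambda$ is the integral (\ref{W}) for $\Lambda\to\Sigma^{*0}$.

\section{SYSTEMATIC UNCERTAINTIES}

The inequalities involve no approximation beyond (H). Their numerical values involve the uncertainties of the inputs and, more importantly, the departure of physical baryons from (H).

The first kind is small. A $2\%$ change in the normalization of $G_M$ moves the bound on $P(0)$ by $0.03$ and the bound on $s_0/s_1$ by $0.04$. The shape of the form factor can be checked with a dipole $G_M=g_0(1+Q^2/m^2)^{-2}$, for which
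\begin{equation}
W=\frac{\sqrt3\,\pi}{16}\,\frac{g_0m}{M}\,\frac{M_+(M_++2m)}{(M_++m)^2}.
\label{dipole}
\end{equation}
The fit to experiment in table II of Ref.~\cite{dwf} has $g_0=3.266$ and $m=0.745$ GeV, and gives $W=0.82$. The resonance has been treated as a narrow state, as it is in three-quark models.

The second kind is dominated by light sea quarks. A sea which is isoscalar in both baryons, and is treated as distinguishable from the valence quarks, does no harm. Its isovector current has no matrix element between the two states, so section II C is unchanged. The radii in sections II D and II E then refer to the valence quarks.

A pion cloud carries isospin and is not covered by this remark. However, $O[f]$ is diagonal in Fock space. Let $w_n$ be the weight of the proton sectors with $n$ light quarks and antiquarks. Equation (\ref{integrated}) holds in the sectors with $n=3$, with $1$ replaced by $w_3$. In the other sectors the isovector part of $O[f]$ has norm at most $n/2$. If $P(0)$ refers to the $n=3$ sectors and $W_3$ is their contribution to $W$, it follows that
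\begin{equation}
P(0)\le w_3-|W_3|^2,\qquad P(0)\le1-W^2+\sum_{n\ge5}\left(\frac{n^2}{4}-1\right)w_n .
\end{equation}
The second inequality shows stability under a small admixture, but it is too weak for a realistic cloud. No useful bound on clustering in full QCD is claimed here.

The effect of the cloud can be estimated in two ways. Dynamical models assign it about a third of $G_M(0)$, with a share that falls as $Q$ grows \cite{satolee}. Removing a third at every $Q$, with $r_S$ unchanged, leaves $P(0)\le0.71$ and $s_0/s_1\ge0.56$.

Alternatively, one may use lattice results at heavier pion masses, where the cloud is reduced. The domain wall fits of Ref.~\cite{dwf} have $(g_0,m,M,M_\Delta)=(1.937,1.171,1.130,1.457)$ at $m_\pi=329$ MeV and $(2.115,1.078,1.127,1.455)$ at $m_\pi=297$ MeV, with the masses in parentheses given in GeV. Equation (\ref{dipole}) gives $W=0.62$ and $0.63$, and so $P(0)\lesssim0.6$ \cite{note}. On the quenched configurations used in Ref.~\cite{leinweber}, the extrapolated transition amplitude \cite{ldw} corresponds to $G_M(0)=2.5(4)$. With the $\Delta$ charge radius found there in place of $r_\Delta$, this gives $\zeta=0.87(18)$. In each case the central value excludes a nucleon made of a quark and a point-like scalar diquark.

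Constituent quarks may also have structure. A common Dirac form factor between zero and one strengthens the bounds, because dividing it out raises $W$ and lowers the radii. Anomalous quark moments or exchange currents add terms to $A$, which must be subtracted first. The same is true of a scalar to axial-vector transition moment assigned to an elementary diquark. Under (H), Eq.~(\ref{ab}) shows that such a moment requires a finite size.

Finally, optimality refers to all states allowed by (H), the Pauli principle and the kinematic symmetries of the null plane. Full rotational invariance is dynamical there and has not been imposed. Imposing it, or adding further data, could only tighten the bounds.

\section{DISCUSSION AND SUMMARY}

Similar radii for the nucleon and $\Delta$ do not exclude a point-like diquark. A large transition between them does. For any three-quark light-front wave function, the probability of a point-like isoscalar pair is at most $1-W^2$, where $W$ is a single integral of a measured form factor. The bound is about one third if the quarks supply the whole transition, and $0.6$ to $0.7$ under the estimates of section IV. The transition moment also gives optimal limits on clusters of a given size and on the relative separations of isoscalar and isovector pairs.

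These results turn the conclusion of Ref.~\cite{leinweber} into inequalities that do not depend on a model wave function. They also exclude, under (H), the dominance by a small scalar diquark which the radii left open in Ref.~\cite{cckl}. They do not conflict with the extended correlations of Refs.~\cite{francis,barabanov}, since the bounds relax once the pair is comparable in size to the baryon.

The quantity $W$ requires only a connected three-point function. A precise lattice calculation at quark masses for which $\Delta$ is stable would remove the ambiguity of the resonance width and reduce that of the pion cloud. Any quark-diquark model with a one-body current can already be tested against Eqs.~(\ref{main}), (\ref{size}) and (\ref{ratio}).

\begin{thebibliography}{99}
\bibitem{note} The mixed action fit tabulated in Ref.~\cite{dwf} has a normalization about $1.6$ times larger than these and would give $W>1$. We have not used it, because the accompanying text reports that the mixed action and domain wall data agree.
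\end{thebibliography}

\begin{table}[h]
\caption{Upper bounds on the probability of a compact isoscalar pair in the nucleon, under (H) and with the measured transition. The first group uses only the form factor $A(Q)$. The second uses the transition moment and assumes $r_\Delta\le0.84$ fm.}
\label{tab}
\begin{tabular}{llc}
\hline\hline
Cluster criterion & Equation & Bound on $P$\\
\hline
point-like & (\ref{point}) & 0.34\\
subtended angle $\le20^\circ$ & (\ref{main}) & 0.41\\
subtended angle $\le30^\circ$ & (\ref{main}) & 0.50\\
separation $\le0.1$ fm & (\ref{main}), (\ref{ramp}), $R=0.3$ fm & 0.48\\
separation $\le0.2$ fm & (\ref{main}), (\ref{ramp}), $R=0.4$ fm & 0.70\\
\hline
point-like & (\ref{size}) & 0.33\\
separation $\le0.2$ fm & (\ref{size}) & 0.45\\
separation $\le0.3$ fm & (\ref{size}) & 0.51\\
separation $\le0.5$ fm & (\ref{size}) & 0.63\\
\hline\hline
\end{tabular}
\end{table}

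\end{document}
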